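# Double algebras for all finite Hopf algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szlachányi proved that the Hopf algebroids with a Frobenius integral are exactly those arising from distributive Frobenius double algebras. He asked whether anything of this structure remains without such an integral. We show that every finite Hopf algebroid is a corner of a canonical distributive Frobenius double algebra, cut out by one idempotent. This gives an equivalence of groupoids and preserves the monoidal category of comodules. We also show that the four Frobenius conditions and four distributive laws in his theorem follow from one Frobenius condition and the multiplicativity of one coproduct.

## 1. Introduction

We work over a commutative ring $k$. We write "f.g.p." for finitely generated projective and usually omit summation signs.

### Definitions

A *Hopf algebroid* [2, Def. 4.1] is a left bialgebroid $(U,B,s,t,\Delta,\varepsilon)$ with an algebra anti-automorphism $S$ such that $St=s$ and
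$$S^{-1}(a_{2})_{1}\otimes S^{-1}(a_{2})_{2}\,a_{1}=S^{-1}(a)\otimes1,\qquad S(a_{1})_{1}\,a_{2}\otimes S(a_{1})_{2}=1\otimes S(a).\tag{1}$$
Here $\Delta(a)=a_1\otimes a_2\in U\otimes_BU$, for the bimodule structure $b\cdot a\cdot b'=s(b)t(b')a$. The second identity gives $S(a_1)a_2=t\varepsilon S(a)$. Morphisms are bialgebroid morphisms, possibly changing the base, that commute with $S$. A bialgebroid is *finite* if this bimodule is f.g.p. on each side.

A *double algebra* [1] is a $k$-module $A$ with two algebra structures, $V=(A,\circ,e)$ and $H=(A,\star,i)$, subject to the following axioms. Put
$$\varphi_L(a)=a\star e,\quad \varphi_R(a)=e\star a,\quad \varphi_B(a)=a\circ i,\quad \varphi_T(a)=i\circ a,$$
and call the images $L,R,B,T$. For $l\in L$, $r\in R$, $b\in B$, $\tau\in T$ and $a\in A$, one requires
$$\begin{aligned}
l\circ a&=\varphi_B(l)\star a,& r\circ a&=a\star\varphi_B(r),& a\circ l&=\varphi_T(l)\star a,& a\circ r&=a\star\varphi_T(r),\\
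b\star a&=\varphi_L(b)\circ a,& a\star b&=\varphi_R(b)\circ a,& \tau\star a&=a\circ\varphi_L(\tau),& a\star\tau&=a\circ\varphi_R(\tau).
\end{aligned}\tag{2}$$
Then $L,R\subset V$ and $B,T\subset H$ are subalgebras. We say that each of $L,R$ is *adjacent* to each of $B,T$.

If $\varphi_X$ is a Frobenius homomorphism with dual basis $x_j\otimes_X y_j$, it defines a coproduct $\Delta_X(a)=ax_j\otimes y_j=x_j\otimes y_ja$, using the product of the algebra that contains $X$. A *distributive Frobenius double algebra* (DDA) is a double algebra in which all four $\varphi_X$ are Frobenius and
$$\begin{aligned}
(\mathrm D_B)\quad&a\circ(x\star y)=(a'\circ x)\star(a''\circ y),&(\mathrm D_T)\quad&(x\star y)\circ a=(x\circ a')\star(y\circ a''),\\
(\mathrm D_L)\quad&a\star(x\circ y)=(a'\star x)\circ(a''\star y),&(\mathrm D_R)\quad&(x\circ y)\star a=(x\star a')\circ(y\star a''),
\end{aligned}$$
where $a'\otimes a''=\Delta_X(a)$ in $(\mathrm D_X)$.

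### Previous results

Szlachányi's main theorem [1, Thm. 7.4] says that in a DDA the algebras $V$ and $H$ are dual Hopf algebroids, with two-sided Frobenius integrals $i$ and $e$. The left bialgebroid of $V$ is $(V,B,\varphi_L,\varphi_R,\Delta_B,\varphi_B)$, and its antipode is determined by
$$\varphi_B(x\star(y\circ a))=\varphi_B((x\circ S(a))\star y).\tag{3}$$
Conversely, every Hopf algebroid with a two-sided Frobenius integral arises in this way.

Böhm and Szlachányi characterized the same class by Frobenius extensions of depth two [3]. Its Galois theory and module categories are studied in [6, 7]; see [15] for a survey.

The integral is a real restriction, because it forces $U$ to be a Frobenius extension of its base [2, Thm. 5.5]. Böhm found finite Hopf algebroids that are not even quasi-Frobenius extensions [4]. Iovanov and Kadison found finite-dimensional weak Hopf algebras that are not Frobenius extensions of their base [8].

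Beyond the Frobenius case there is a theory of integrals [4, 11], and duals are known to have bijective Galois maps [9, 10]. I know of no double algebra description in that generality. Whether one exists is the closing question of [1].

### New results

Call an element $p$ of a DDA a **polarization** if
$$p\star p=p,\qquad p+S(p)=i,\qquad p\star(-)\ \text{ is a unital algebra endomorphism of }V.$$

**Theorem A.**

1. For a polarized DDA $(A,p)$, the corner $U=p\star A\star S(p)$ is a finite Hopf algebroid. The inclusion $U\to V$ and the projection $\Pi(a)=p\star a\star S(p)$ are morphisms of Hopf algebroids.
2. The functor $(A,p)\mapsto U$ is an equivalence from the groupoid of polarized DDAs to the groupoid of **all** finite Hopf algebroids.
3. The categories of right comodules of $U$ and $V$ are monoidally equivalent.

**Theorem B.** For a double algebra $A$, the following are equivalent.

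1. For one $X\in\{L,R,B,T\}$, the map $\varphi_X$ is Frobenius and $\Delta_X$ is multiplicative with respect to the other product.
2. For one adjacent pair $X,Y$, the maps $\varphi_X,\varphi_Y$ are Frobenius and $(\mathrm D_X)$ holds.
3. $A$ is a DDA.

Theorem A removes the integral from Szlachányi's correspondence. By part 1, the remaining finiteness assumption is necessary.

Theorem B weakens the hypotheses on the double algebra side. The earlier criterion [1, Prop. 7.3 and its proof] needs four Frobenius maps, an antipode and two multiplicative coproducts. Theorem B is a statement of Larson–Sweedler type; for a related result on bialgebroids see [5, Thm. 6.3].

The construction behind Theorem A adapts the classical fact that the trivial extension $E\ltimes E^*$ of a finite-dimensional algebra is Frobenius. We form this extension of $U$ inside its own comodule category. That category need not be braided or rigid, so the main task is to show that the antipode makes one object both a left and a right dual of $U$, compatibly with multiplication.

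## 2. Algebras in a monoidal category

Let $\mathcal C$ be an additive $k$-linear monoidal category with split idempotents, treated as strict. Put $\Gamma(X)=\mathcal C(\mathbf 1,X)$.

We write morphisms in element notation: $z\in\Gamma(X\otimes Y)$ is $z^1\otimes z^2$, and free variables denote input strands. No expression involves a crossing of strands, so each is a morphism of $\mathcal C$.

Lemmas 2.1 and 2.2 are versions of constructions in [12], [3] and [1, §§8.5–8.7]. We prove them in the form we need.

For an algebra $(E,\mu,\eta)$ in $\mathcal C$, put $\Omega_E(X)=\Gamma(X\otimes E)$. This is a right $\Gamma(E)$-module, and there are products
$$\Omega_E(X)\times\Omega_E(Y)\to\Omega_E(X\otimes Y),\qquad z\bullet w=z^1\otimes w^1\otimes w^2z^2.$$

Call $X$ *$E$-split* if the right $E$-module $X\otimes E$ is a direct summand of some $E^n$. Equivalently, there are finitely many $u_j\in\Omega_E(X)$ and $\beta_j:X\to E$ with
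$$u_j^1\otimes u_j^2\beta_j(x)=x\otimes1.\tag{4}$$
This property passes to summands and finite sums. It also passes from $E$ to $E'$ along any algebra morphism $E\to E'$.

If $X$ is $E$-split and $M$ is a left $E$-module, then
$$J:\Omega_E(X)\otimes_{\Gamma(E)}\Gamma(M)\to\Gamma(X\otimes M),\qquad z\otimes m\mapsto z^1\otimes z^2m,$$
is bijective, with inverse $w\mapsto u_j\otimes\beta_j(w^1)w^2$.

**Lemma 2.1.** If $E$ is $E$-split, then $\mathcal U(E)=\Gamma(E\otimes E)$ is a left bialgebroid over $\Gamma(E)$, with
$$a\circ a'=a^1a'^1\otimes a'^2a^2,\qquad s(b)=b\otimes1,\qquad t(b)=1\otimes b,$$
$$\varepsilon(a)=a^1a^2,\qquad J\Delta(a)=a^1\otimes1\otimes a^2.$$
The construction is functorial in algebra morphisms.

*Proof.* Under $J$, both iterated coproducts are $a^1\otimes1\otimes1\otimes a^2$, and the counit maps multiply adjacent factors. So $\mathcal U(E)$ is a coring. For $x,y\in\mathcal U(E)$ we have
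$$J\big(\Delta(a)(x\otimes y)\big)=a^1x^1\otimes x^2y^1\otimes y^2a^2.$$
This depends on $x\otimes y$ only through $J(x\otimes y)$, which gives the Takeuchi condition. Taking $x\otimes y=\Delta(a')$ gives multiplicativity. The remaining counit axioms follow from $\varepsilon(a\circ a')=a^1\varepsilon(a')a^2$. Unitality and functoriality are immediate. ∎

A *Frobenius algebra* is an algebra $F$ with $\psi:F\to\mathbf 1$ and $c\in\Gamma(F\otimes F)$ satisfying the zigzag identities $\psi(xc^1)c^2=x=c^1\psi(c^2x)$. These imply $xc^1\otimes c^2=c^1\otimes c^2x$. The formula $\hat a(x)=a^1\psi(a^2x)$ defines a bijection $\Gamma(F\otimes F)\to\operatorname{End}(F)$.

**Lemma 2.2.** Let $F$ be an $F$-split Frobenius algebra. Then $A=\Gamma(F\otimes F)$ is a DDA, with $V=\mathcal U(F)$ and
$$a\star a'=a^1\psi(a^2a'^1)\otimes a'^2,\qquad i=c,\qquad \widehat{S(a)}(x)=\psi(xa^1)a^2.\tag{5}$$
The map $S$ is an anti-automorphism of both products.

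*Proof.* The bijection $a\mapsto\hat a$ turns $\star$ into composition. We have $\varphi_L(a)=s(a^1\psi(a^2))$ and $\varphi_R(a)=t(\psi(a^1)a^2)$, and
$$\varphi_Bs(b)=bc^1\otimes c^2=\varphi_Bt(b),\qquad \varphi_Ts(b)=c^1b\otimes c^2,\qquad\varphi_Tt(b)=c^1\otimes bc^2.$$
The zigzag identities now give the first row of (2).

The second row follows from the first once we know that $z=\varphi_X\varphi_L(z)=\varphi_X\varphi_R(z)$ for $z\in X$ and $X=B,T$. For $B$ this holds because $\varphi_B(a)=\varphi_Bs(\varepsilon(a))$. An element $z=c^1a^1\otimes a^2c^2$ of $T$ satisfies $xz^1\otimes z^2=z^1\otimes z^2x$. Hence
$$z=z^1\psi(z^2c^1)\otimes c^2=c^1z^1\psi(z^2)\otimes c^2=\varphi_T\varphi_L(z),$$
and symmetrically $z=\varphi_T\varphi_R(z)$.

Formula (5) defines a bijection $S$. It reverses both products, because
$$\big(S(a')\circ S(a)\big)^{\wedge}(x)=\psi(xa^1a'^1)a'^2a^2,\qquad \big(S(a')\star S(a)\big)^{\wedge}(x)=\psi(xa^1)\psi(a^2a'^1)a'^2.$$
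Identify $\Gamma(F)$ with $B$ through $\varphi_Bs$. Then both sides of (3) equal $x^1\psi(x^2y^1a^1)a^2y^2$.

Choose $u_j,\beta_j$ as in (4) for $X=F$. Put $v_j=\beta_j(c^1)\otimes c^2$ and $\gamma_j=\widehat{S(u_j)}$. By (4),
$$\gamma_j(x)\beta_j(y)=\psi(xy)1,\qquad \gamma_j(x)v_j^1\otimes v_j^2=1\otimes x.\tag{6}$$
Also by (4), $J$ sends both $a\star u_j\otimes v_j$ and $u_j\otimes v_j\star a$ to $a^1\otimes1\otimes a^2$. The counit axioms of Lemma 2.1 then say that $u_j\otimes v_j$ is a dual basis for $\varphi_B$. Thus $\Delta_B=\Delta$.

Next, $S(u_j)\otimes v_j$ is a dual basis for $\varphi_L$. Indeed, with $d$ a second copy of $c$, (6) gives
$$\varphi_L(a\circ S(u_j))\circ v_j=a^1\gamma_j(a^2)v_j^1\otimes v_j^2=a,$$
$$S(u_j)\circ\varphi_L(v_j\circ a)=\gamma_j(d^1)\beta_j(c^1)a^1\psi(a^2c^2)\otimes d^2=a^1\psi(a^2d^1)\otimes d^2=a.$$

Both sides of $(\mathrm D_B)$ equal $a^1x^1\psi(x^2y^1)\otimes y^2a^2$. Since $a\star x=(\hat a\otimes F)x$, the law $(\mathrm D_L)$ follows from
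$$\big(a\circ S(u_j)\big)^{\wedge}(m)\,\hat v_j(n)=a^1\gamma_j(a^2m)\beta_j(n)=\hat a(mn).$$
Applying $S$ shows that $\varphi_T$ and $\varphi_R$ are Frobenius and gives $(\mathrm D_T)$ and $(\mathrm D_R)$. ∎

A *polarized Frobenius algebra* is an $F$-split Frobenius algebra $F=E\oplus N$ in which $E$ is a unital subalgebra, $N$ is an ideal, and $\psi\mu$ vanishes on $E\otimes E$ and $N\otimes N$.

**Lemma 2.3.** In Lemma 2.2, let $P=\hat p$ be an idempotent algebra endomorphism of $F$, with image $E$ and kernel $N$. Then $p$ is a polarization if and only if $E\oplus N$ is polarized. In that case $p\star A\star S(p)=\mathcal U(E)$, and Theorem A(1) holds for $(A,p)$.

*Proof.* Since $p\star a=(P\otimes F)a$, only the condition $S(p)=i-p$ is in question. By (5), $\psi(\widehat{S(p)}(x)\,y)=\psi(xP(y))$. So the condition reads $\psi((1-P)(x)\,y)=\psi(xP(y))$, which is the required vanishing.

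Assume it holds. Then $S^2(p)=p$. Since $a\star a'=(F\otimes\widehat{S(a')})a$, we get $\Pi=P\otimes P$ and $S\Pi=\Pi S$.

The object $E$ is $F$-split, and hence $E$-split by way of $P:F\to E$. By Lemma 2.1, $U=\mathcal U(E)$ is a bialgebroid retract of $V$. Applying $\Pi\otimes\Pi$ to (1) proves (1) for $U$.

Let $B_0$ be the base of $U$. The identity of $U$ factors as $U\to B_0\otimes_BV\to U$ through a f.g.p. left $B_0$-module. The same holds on the other side, so $U$ is finite. ∎

In a polarized Frobenius algebra, $\psi\mu$ restricts to two evaluation morphisms
$$\lambda:N\otimes E\to\mathbf 1,\qquad\rho:E\otimes N\to\mathbf 1.$$
Their coevaluations are the components $c_\lambda\in\Gamma(E\otimes N)$ and $c_\rho\in\Gamma(N\otimes E)$ of $c$.

The algebra $E$ and these two pairings determine $F$. Indeed, $\psi=(0,\lambda(-,1))$, and
$$\lambda(nx,y)=\lambda(n,xy),\qquad\rho(x,yn)=\rho(xy,n),\qquad N^2=0.\tag{7}$$
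The last equality holds because $\psi$ vanishes on $N\cdot N\cdot F$. For $a\in\mathcal U(E)$, formula (5) becomes
$$S(a)^1\rho(S(a)^2,n)=\lambda(n,a^1)a^2.\tag{8}$$

**Lemma 2.4.** Suppose $\eta:\mathbf 1\to E$ is monic. If two polarized Frobenius algebras $E\oplus N$ and $E\oplus N'$ induce the same antipode on $\mathcal U(E)$, then they are isomorphic by a map extending $\mathrm{id}_E$.

*Proof.* By uniqueness of duals we may assume $(N,\lambda)=(N',\lambda')$. Since $S$ is bijective, (8) gives $v^1\rho(v^2,n)=v^1\rho'(v^2,n)$ for all $v\in\mathcal U(E)$.

Applying $P\otimes P$ to (6) gives $P\gamma_j(x)\,\Pi(v_j)^1\otimes\Pi(v_j)^2=1\otimes x$ on $E$. Take $v=\Pi(v_j)$ in the previous identity, multiply on the left by $P\gamma_j(x)$, and sum over $j$. This gives $\eta\rho=\eta\rho'$, so $\rho=\rho'$. Now apply (7). ∎

## 3. Comodules

Let $U$ be a finite left bialgebroid over $B$. Put $R=t(B)$, and let $\mathcal C=\mathcal M^U$ be the category of right comodules of the $B$-coring $U$. Write coactions as $m\mapsto m_0\otimes m_1$. We use the following standard facts; see [6, §1.1] and [15].

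**(C1)** Every comodule is an $R$-bimodule, with $t(b)\cdot m=mb$ and $m\cdot t(b)=m_0\varepsilon(m_1t(b))$. The coaction sends $rmr'$ to $m_0\otimes rm_1r'$, and $m_0\cdot t(b)\otimes m_1=m_0\otimes m_1s(b)$. Colinear maps are bimodule maps.

**(C2)** The category $\mathcal C$ is monoidal under $\otimes_R$, with unit $R$ and coaction $m\otimes m'\mapsto m_0\otimes m_0'\otimes m_1m_1'$. The space $\Gamma(M)$ consists of the coinvariants, and these commute with $R$. The regular comodule $E=U$ is an algebra in $\mathcal C$, with $\Gamma(E)=s(B)$.

**(C3)** For a right $B$-module $M$, composition with $M\otimes\varepsilon$ is a bijection $\mathcal C(X,M\otimes_BU)\to\operatorname{Hom}_B(X,M)$.

**(C4)** The category $\mathcal C$ is the module category of the dual ring $\operatorname{Hom}_B({}_BU,B)$, whose element $f$ acts by $m\mapsto m_0f(m_1)$.

Put $\pi=t\varepsilon:U\to R$. This map is left $R$-linear, and $\pi(aa')=\pi(a\pi(a'))$. Define
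$$\mathrm{can}_X:X\otimes_RU\to X\otimes_BU,\quad m\otimes a\mapsto m_0\otimes m_1a,$$
$$\xi_X:\Omega_E(X)\to X,\quad z\mapsto z^1\pi(z^2).$$
By (C1), $m_0\pi(a_1)\otimes m_1a_2=m_0\otimes m_1a$. So $\mathrm{can}_X$ is the colinear map that corresponds to $X\otimes\pi$ under (C3). In particular, $\mathrm{can}_X(z)=\xi_X(z)\otimes1$ for coinvariant $z$.

**Lemma 3.1.** Suppose $\mathrm{can}_U$ is bijective.

1. The map $\mathcal C(X,Y\otimes E)\to\operatorname{Hom}_{R-}(X,Y)$, $f\mapsto(Y\otimes\pi)f$, is bijective. In particular, $\xi$ is a natural isomorphism.
2. Every comodule that is f.g.p. as a left $R$-module is $E$-split.
3. We have $\xi(z\bullet w)=\xi(z)\otimes\xi(w)$, and $\xi_E:\mathcal U(E)\to U$ is an isomorphism of bialgebroids.

*Proof.* For $X=M\otimes_BU$, the map $\mathrm{can}_X=M\otimes_B\mathrm{can}_U$ is bijective. Every comodule is the kernel of a map between two such comodules. Both $-\otimes_RU$ and $-\otimes_BU$ are exact, by finiteness. So every $\mathrm{can}_X$ is bijective.

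Part 1 now follows from (C3). Part 2 follows because $\mathrm{can}_X$ is right $E$-linear.

Since $w$ commutes with $R$,
$$\xi(z\bullet w)=z^1\otimes w^1\pi(w^2\pi(z^2))=z^1\otimes\pi(z^2)w^1\pi(w^2)=\xi(z)\otimes\xi(w).$$
By naturality with respect to $\mu$, the map $\xi_E$ is an algebra map. It clearly preserves $s$ and $t$. Applying $\varepsilon\otimes U$ to $\mathrm{can}(z)=\xi(z)\otimes1$ gives $z^1z^2=s\varepsilon\xi(z)$, so it preserves counits.

Finally, $\mathrm{can}_U\,\xi_{E\otimes E}$ sends $z^1\otimes1\otimes z^2$ to $\Delta\xi(z)$ and sends $J(z\otimes w)$ to $\xi(z)\otimes\xi(w)$. So $\xi_E$ preserves coproducts. ∎

## 4. Proof of Theorem B

In this section juxtaposition means $\circ$, and $1=e$.

If $\varphi_B$ is Frobenius, then $(V,B,\varphi_L,\varphi_R,\Delta=\Delta_B,\varphi_B)$ satisfies all the left bialgebroid axioms except possibly the multiplicativity of $\Delta$. This is [1, Prop. 3.2], whose proof for this bialgebroid uses no other Frobenius condition.

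**Proposition 4.1.** Suppose $\varphi_B$ is Frobenius and $\Delta$ is multiplicative. Then $(V,\psi=\varphi_R)$ is a $V$-split Frobenius algebra in $\mathcal M^V$. The map $\xi:\Gamma(V\otimes V)\to A$ is an isomorphism of double algebras, and $\hat z=\xi(z)\star(-)$.

For DDAs, a realization of this kind is due to Böhm and Szlachányi [3, §3.3]. Our use of integrals to invert the Galois map follows the idea of Van Daele and Wang [13].

*Proof.* Here $V$ is a finite left bialgebroid, and $\Delta$ is an $H$-bimodule map. So each map $h\star(-)$ is colinear. In particular, $\psi:V\to R$ is colinear.

Conversely, a colinear endomorphism of $V$ commutes with the maps $a\mapsto a_1\star\varphi_B(a_2\star h)=a\star h$. It is therefore a left $\star$-multiplication.

Define $\kappa:V\otimes_BV\to V$ by $\kappa(x\otimes y)=\varphi_B(e\star x)\star y$. The counit axiom gives
$$\kappa\big(\Delta(w)(1\otimes y)\big)=\psi(w)y.\tag{9}$$

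*Step 1: $\mathrm{can}_V$ is surjective.* For $m$ in any comodule, put $m^\natural=m_0\varphi_B(m_1\star e)$. This operation is natural in the comodule. The element $m^\natural$ is coinvariant, since its coaction is $m_0\otimes\varphi_L(m_1)=m^\natural\otimes1$. By naturality,
$$\mathrm{can}\big((a\otimes i)^\natural\big)=a_1\otimes\varphi_L(a_2i)=a_1\otimes s\varepsilon(a_2)=a\otimes1.\tag{10}$$
Since $\mathrm{can}_V$ is right $V$-linear, it is surjective.

*Step 2: if $\psi(xa)=0$ for all $x$, then $a=0$.* By Step 1 we can write $a\otimes1=\sum\Delta(x_k)(1\otimes y_k)$. By (2), $ix_k=ir_k$ with $r_k=\varphi_R\varphi_T(x_k)\in R$, and $\Delta(r_k)=1\otimes r_k$. Multiplying on the left by $\Delta(i)$ gives
$$\Delta(i)(a\otimes1)=\Delta(i)(1\otimes a'),\qquad a'=\sum r_ky_k.$$
Apply $\kappa$. The left side becomes $0$ by hypothesis, and the right side becomes $a'$ by (9). Hence $\Delta(i)(a\otimes1)=0$. Applying $x\otimes y\mapsto x\star\varphi_B(y\star e)$ gives $a=0$.

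*Step 3: $V$ is a Frobenius algebra.* Put $c=(i\otimes i)^\natural\in\Gamma(V\otimes V)$. By (10), $c^1\pi(c^2)=i$.

The colinear map $x\mapsto\psi(xc^1)c^2$, followed by $\pi$, sends $x$ to $\psi(xi)=\pi(x)$. By (C3) this map is the identity.

It follows that $\psi(xc^1\psi(c^2y))=\psi(xy)$ for all $x,y$. Step 2 then gives $c^1\psi(c^2y)=y$.

*Step 4: $\mathrm{can}_V$ is injective.* Suppose $\sum\Delta(x_k)(1\otimes y_k)=0$. Multiply on the left by $\Delta(w)$ and apply (9). This gives $\sum\psi(wx_k)y_k=0$ for every $w$. Hence
$$\sum x_k\otimes y_k=\sum c^1\otimes\psi(c^2x_k)y_k=0.$$

By Lemma 3.1, $V$ is $V$-split and $\xi$ is an isomorphism for $\circ$. Given $z\in\Gamma(V\otimes V)$, write $\hat z=h\star(-)$. Then $z=(h\star c^1)\otimes c^2$, so $\xi(z)=h\star i=h$. Thus $\xi$ also preserves $\star$. ∎

*Proof of Theorem B.* The axioms (2) and the notion of a DDA are invariant under exchanging the two products and under reversing either one. So we may take $X=B$ and $Y=L$.

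Proposition 4.1 and Lemma 2.2 give (1)⇒(3). The implication (3)⇒(2) is trivial.

Assume (2). For $z=\sum a_k\otimes a_k'\in A\otimes_BA$, put $z[x,y]=\sum(a_kx)\star(a_k'y)$. This is well defined by the double algebra axioms. By $(\mathrm D_B)$,
$$\big(\Delta(a)\Delta(a')\big)[x,y]=aa'(x\star y)=\Delta(aa')[x,y].$$
So it suffices to show that $z=0$ whenever $z[x,y]=0$ for all $x,y$. In that case
$$0=z[x,y]\star e=\varphi_L\Big(\Big(\sum a_k\star\varphi_B\varphi_L(a_k'y)\Big)x\Big).$$
Since $\varphi_L$ is Frobenius, $\sum a_k\star\varphi_B\varphi_L(a_k'y)=0$ for every $y$.

Let $x_j\otimes y_j$ be the dual basis of $\varphi_L$. Then $a_k'=\varphi_B\varphi_L(a_k'x_j)\star y_j$, and therefore
$$z=\sum a_k\star\varphi_B\varphi_L(a_k'x_j)\otimes y_j=0.\qquad∎$$

## 5. The double algebra of a finite Hopf algebroid

Let $(U,S)$ be a finite Hopf algebroid. Let $\mathcal C=\mathcal M^U$, with $E=U$ the regular comodule algebra. The map $\mathrm{can}_U$ is bijective for every Hopf algebroid [4, Prop. 2.4], so Lemma 3.1 applies.

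**Lemma 5.1.** The formula $\theta_X(m)=S^{-1}(m_1)\otimes m_0$ defines a natural isomorphism $X\to\Gamma(E\otimes X)$. If $\theta(m)=z$ and $\theta(m')=w$, then
$$\theta(m\otimes m')=w^1z^1\otimes z^2\otimes w^2.$$
Moreover, $\xi_E\theta_E=S^{-1}$.

*Proof.* The formula is well defined because $St=s$. By the first identity of (1), the coaction sends $\theta(m)$ to
$$S^{-1}(m_2)_1\otimes m_0\otimes S^{-1}(m_2)_2\,m_1=\theta(m)\otimes1.$$
So $\theta(m)$ is coinvariant. The map $a\otimes m\mapsto\pi S(a)\cdot m$ is a left inverse of $\theta$.

Let $a\otimes m$ be coinvariant (a finite sum is understood), so that $a_1\otimes m_0\otimes a_2m_1=a\otimes m\otimes1$. Apply the well-defined map $(x\otimes m)\otimes y\mapsto S^{-1}(y)x\otimes m$. This gives
$$a\otimes m=S^{-1}\big(S(a_1)a_2m_1\big)\otimes m_0=\theta\big(\pi S(a)\cdot m\big).$$
So $\theta$ is surjective.

The product formula holds because $S^{-1}$ reverses products. Finally, the first identity of (1) says that $\mathrm{can}_U\,\theta_E(a)=S^{-1}(a)\otimes1$. ∎

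Let $N=\operatorname{Hom}_B({}_BU,B)$ be the regular module of the dual ring, viewed as a comodule by (C4). Let $n_*=\varepsilon$ be its unit. Evaluation at $n_*$ is a bijection $\mathcal C(N,X)\to X$.

The coaction of $n_*$ is $f_j\otimes a_j$, where $s(f_j(a))a_j=a$ for all $a\in U$. The left $R$-module $N$ is f.g.p. Put
$$c_\lambda=\theta_N(n_*)\in\Gamma(E\otimes N),\qquad c_\rho=\xi_N^{-1}(n_*)\in\Gamma(N\otimes E).$$

**Lemma 5.2.** Both $c_\lambda$ and $c_\rho$ are coevaluations of dualities in $\mathcal C$.

For duals of comodules in general, see [14]. For the related comparison of dual rings, see [4, Lemma 2.5] and [10].

*Proof.* *Reduction to bimodules.* Let $d:\mathbf 1\to Y\otimes X$ be a morphism of $\mathcal C$ that is a coevaluation in $R$-bimodules, with evaluation $\mathrm{ev}:X\otimes Y\to R$. We claim that $\mathrm{ev}$ is colinear.

By Lemma 3.1(1), there is a colinear $g:X\otimes Y\to E$ with $\pi g=\mathrm{ev}$. The colinear maps $(Y\otimes g)(d\otimes Y)$ and $Y\otimes\eta$ both become the identity after composition with $Y\otimes\pi$. They are therefore equal. The other zigzag identity now gives $g=\eta\,\mathrm{ev}$. Since $R$ is a subcomodule of $U$, the claim follows.

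*The element $c_\lambda$.* We have $c_\lambda=S^{-1}(a_j)\otimes f_j$. The map $f\mapsto tfS$ is an isomorphism of left $R$-modules $N\to\operatorname{Hom}_{-R}(U,R)$. Moreover,
$$S^{-1}(a_j)\,tf_jS(a)=S^{-1}\big(s(f_jS(a))a_j\big)=a.$$
So $U$ is f.g.p. as a right $R$-module, and $c_\lambda$ corresponds to its dual basis. The inverse isomorphism is $g\mapsto(g\otimes N)c_\lambda$. It is a bimodule map because $c_\lambda$ commutes with $R$. Thus $c_\lambda$ is a coevaluation in bimodules, and hence in $\mathcal C$.

*The element $c_\rho$.* Let $W$ be the set of natural endomorphisms of the forgetful functor from $\mathcal C$ to $k$-modules. By (C4), these are the operators $m\mapsto m_0f(m_1)$. They have three properties:

- the map $\alpha\mapsto\alpha_N(n_*)$ is a bijection $W\to N$;
- $\alpha$ is determined by $\alpha_E$, since $f=\varepsilon\alpha_E$;
- a $k$-linear map between comodules is colinear exactly when it commutes with $W$.

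For $w\in\operatorname{End}_{\mathcal C}(E)$, define elements of $W$ by
$$w^\flat_X=\theta_X^{-1}(w\otimes X)\theta_X,\qquad w^\sharp_X=\xi_X(X\otimes w)\xi_X^{-1}.$$
Since $c_\lambda$ is a coevaluation, $w\mapsto(w\otimes N)c_\lambda$ is a bijection onto $\Gamma(E\otimes N)$. So $w\mapsto w^\flat$ is a bijection onto $W$.

On $\Gamma(E\otimes E)$, naturality gives $w\otimes E=\xi^{-1}w\xi$ and $E\otimes w=\theta w\theta^{-1}$. By Lemma 5.1,
$$w_E^\flat=SwS^{-1},\qquad w_E^\sharp=S^{-1}wS.$$
In particular, $w\mapsto w^\sharp$ is injective.

To prove it surjective, let $\alpha\in W$. The operator $\alpha_E$ commutes with every colinear endomorphism $w'$ of $E$. Hence $w=S\alpha_ES^{-1}$ commutes with every $Sw'S^{-1}$, that is, with all of $W$. So $w$ is colinear, and $w^\sharp=\alpha$.

By (C3), the left $R$-linear maps $U\to R$ are exactly the maps $\pi w$, each for a unique $w$. We have $(N\otimes\pi w)c_\rho=w_N^\sharp(n_*)$. Therefore
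$$\operatorname{Hom}_{R-}(U,R)\to N,\qquad g\mapsto(N\otimes g)c_\rho,$$
is bijective. It is a bimodule map because $c_\rho$ commutes with $R$. It carries the dual basis of the f.g.p. left $R$-module $U$ to $c_\rho$. So $c_\rho$ is a coevaluation in bimodules, and hence in $\mathcal C$. ∎

Let $\lambda:N\otimes E\to\mathbf 1$ and $\rho:E\otimes N\to\mathbf 1$ be the corresponding evaluations.

**Proposition 5.3.** The object $F=E\oplus N$ is a polarized Frobenius algebra with pairings $\lambda,\rho$. Its antipode on $\mathcal U(E)$ is $\xi^{-1}S\xi$.

*Proof.* Let $\delta:N\to N\otimes N$ and $\tau:N\to\mathbf 1$ be the morphisms with $\delta(n_*)=n_*\otimes n_*$ and $\tau(n_*)=1$. A morphism out of $N$ is determined by its value at $n_*$. So $\delta$ is coassociative with counit $\tau$. Write $\delta(n)=n'\otimes n''$.

By naturality and the product formulas in Lemmas 3.1(3) and 5.1,
$$(\delta\otimes E)c_\rho=c_\rho\bullet c_\rho,\qquad (E\otimes\delta)c_\lambda=\tilde c_\lambda^1c_\lambda^1\otimes c_\lambda^2\otimes\tilde c_\lambda^2,$$
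where $\tilde c_\lambda$ is a second copy of $c_\lambda$. Also $(\tau\otimes E)c_\rho=\eta=(E\otimes\tau)c_\lambda$. So $(\delta,\tau)$ is the transpose of $(\mu,\eta)$ for both dualities:
$$\rho(xy,n)=\rho\big(x,\rho(y,n')n''\big),\qquad\lambda(n,xy)=\lambda\big(n'\lambda(n'',x),y\big),$$
$$\rho(1,n)=\tau(n)=\lambda(n,1).$$

Define $xn=\rho(x,n')n''$ and $nx=n'\lambda(n'',x)$. The first two identities of (7) hold, so these are unital associative actions of $E$ on $N$. They commute because $\delta$ is coassociative. Setting $N^2=0$ therefore makes $F$ an algebra.

Put $\psi=(0,\tau)$. Then $\psi(xn)=\rho(x,n)$ and $\psi(nx)=\lambda(n,x)$, while $\psi\mu$ vanishes on $E\otimes E$ and $N\otimes N$. So $F$ is Frobenius, with $c=c_\lambda+c_\rho$. By Lemma 3.1(2) it is $E$-split, and hence $F$-split.

Let $a\in\mathcal U(E)$, and define $f:N\to E$ by $f(n)=\lambda(n,a^1)a^2$. Then $(E\otimes f)c_\lambda=a$, so $f(n_*)=\theta^{-1}(a)$. By (8), the antipode sends $a$ to $(f\otimes E)c_\rho=\xi^{-1}\theta^{-1}(a)$. This equals $\xi^{-1}S\xi(a)$, because $\xi\theta=S^{-1}$. ∎

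Define
$$D(U)=\Gamma(F\otimes F),$$
polarized by the projection of $F$ onto $E$. By Lemmas 2.2, 2.3 and 3.1(3), this is a polarized DDA, and $\xi$ identifies its corner with the Hopf algebroid $U$. The construction involves no choices, so it is functorial for isomorphisms.

## 6. Proof of Theorem A

Let $(A,p)$ be a polarized DDA, and put $q=S(p)=i-p$. In this section $\mathcal C=\mathcal M^V$ and $F=V$.

By Proposition 4.1 we may identify $A$ with $\Gamma(F\otimes F)$. Then $\hat p=p\star(-)$ is an idempotent algebra endomorphism of $F$. Lemma 2.3 gives a polarized decomposition $F=E\oplus N$ with corner $U=\mathcal U(E)$. This proves part 1.

Put $B_0=\Gamma(E)$ and $\Omega=\Omega_E$. The next proposition proves part 3.

**Proposition 6.1.** The functor $\Omega$ lifts to a monoidal equivalence $\mathcal M^V\to\mathcal M^U$. It takes $E$ to the regular comodule algebra $U$, and the induced map $\Gamma(E\otimes E)\to\Gamma(U\otimes U)$ is $\xi^{-1}$.

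*Proof.* By Lemma 3.1, $\Omega_F$ is isomorphic to the forgetful functor. Its direct summand $\Omega$ is therefore exact and preserves colimits.

On right $E$-modules, $\Gamma$ is a natural retract of $\Omega$, through the unit and the action. So $\Gamma$ preserves colimits of right $E$-modules. For any right $B_0$-module $M$ it follows that
$$\Gamma(M\otimes_{B_0}E)\cong M,\qquad\Omega(M\otimes_{B_0}E)\cong M\otimes_{B_0}U.\tag{11}$$

The natural map
$$\Omega(X)\otimes_{B_0}E\to X\otimes E\tag{12}$$
is invertible when $X\otimes E$ is a summand of some $E^n$. The regular module of the dual ring of $V$ is a projective generator of $\mathcal C$. It is $F$-split by Lemma 3.1(2), and hence $E$-split. Both sides of (12) preserve colimits, so (12) is invertible for every $X$.

By (11) and (12),
$$\mathcal C(X,M\otimes_{B_0}E)\cong\operatorname{Hom}_E(X\otimes E,M\otimes_{B_0}E)\cong\operatorname{Hom}_{B_0}(\Omega(X),M).$$
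So $\Omega$ has right adjoint $-\otimes_{B_0}E$. Under (12), the unit of this adjunction is $X\otimes\eta$. The associated comonad is therefore $-\otimes_{B_0}U$, with the coring structure of Lemma 2.1. The comparison functor gives $\Omega(X)$ the coaction $z\mapsto J^{-1}(z^1\otimes1\otimes z^2)$, where $J$ is the image of (12) under $\Omega$.

Suppose $\Omega(X)=0$. Then $X\otimes E=0$ by (12). The map $X\otimes\eta:X\to X\otimes F$ is injective, having the retraction $X\otimes\pi$, and it factors through $X\otimes E$. So $X=0$. Thus $\Omega$ is exact and conservative, and Beck's comonadicity theorem shows that $\mathcal M^V\to\mathcal M^U$ is an equivalence.

Let $R_0=t(B_0)$. It acts on $\Omega(X)$ by $t(b)\cdot z=z^1\otimes z^2b$ and $z\cdot t(b)=z^1\otimes bz^2$. Apply $\Gamma(X\otimes-)$ to (12) for $Y$. Since this functor preserves colimits of right $E$-modules, we find that
$$\bullet:\Omega(X)\otimes_{R_0}\Omega(Y)\to\Omega(X\otimes Y)$$
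is bijective. It is associative, and it is unital for the isomorphism $t:\Omega(\mathbf 1)\to R_0$. It is colinear because
$$J\big((z_0\bullet w_0)\otimes z_1w_1\big)=z^1\otimes w^1\otimes1\otimes w^2z^2.$$
So the equivalence is monoidal. It takes $E$ to $U$ with its own product and coproduct.

Finally, the image $\sum z\otimes w$ of $a\in\Gamma(E\otimes E)$ is determined by $\sum z\bullet w=a^1\otimes a^2\otimes1$. Hence $\xi(\sum z\otimes w)=\sum z^1\otimes w^1w^2z^2=a$. ∎

It remains to prove part 2. The functor $(A,p)\mapsto U$ is essentially surjective by Section 5.

*The functor is full.* By Proposition 6.1, $\Omega(F)=U\oplus\Omega(N)$ is a polarized Frobenius algebra in $\mathcal M^U$. Its double algebra is $A$, and its antipode on $\Gamma(U\otimes U)$ is $\xi^{-1}S\xi$. By Lemma 2.4, it is isomorphic to the algebra of Proposition 5.3 by a map extending $\mathrm{id}_U$.

So $(A,p)\cong D(U)$ by an isomorphism that is the identity on the corner $U$. Since $D$ is functorial, every isomorphism of corners lifts.

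*The functor is faithful.* Under $H\cong\operatorname{End}(F)$, the corner $U=p\star A\star q$ is $\mathcal C(N,E)$. The object $N$ is $E$-split, and $N\to N\otimes E$ is monic. So the maps $\beta_j:N\to E$ in (4) are jointly monic. This proves the first statement below, and applying $S$ proves the second:

- if $x\star z=0$ for all $x\in U\cup\{p\}$, then $z=0$;
- if $z\star y=0$ for all $y\in U\cup\{q\}$, then $z=0$.

Let $g$ be an automorphism of $(A,p)$ that fixes $U$ pointwise. For such $x,y$ and any $a\in A$, the element $x\star a\star y$ lies in $U$. Hence $x\star(g(a)-a)\star y=0$, and the two statements give $g(a)=a$. This completes the proof of Theorem A. ∎

## 7. Consequences and examples

**Corollary 7.1.** A Hopf algebroid is finite if and only if it is a retract of a Hopf algebroid with a two-sided Frobenius integral.

*Proof.* One direction is Theorem A. For the other, a Hopf algebroid with a Frobenius integral is finite [2, Thm. 5.5]. Finiteness passes to retracts, as in the proof of Lemma 2.3. ∎

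The duality in Szlachányi's theorem also survives, up to Morita equivalence.

**Corollary 7.2.** Let $U$ be a finite Hopf algebroid, and let $H$ be the horizontal Hopf algebroid of $D(U)$. Then $\mathcal M^U$ is monoidally equivalent to the category of right $H$-modules. The dual algebra $\operatorname{End}_{\mathcal M^U}(U)$ is isomorphic to $p\star H\star p$, and $H\star p\star H=H$. In particular, this dual algebra is Morita equivalent to a Hopf algebroid with a Frobenius integral.

*Proof.* For a DDA, $(\mathcal M^V,\otimes_R)$ is monoidally isomorphic to the category of right $H$-modules, with $V$ corresponding to the regular module [6, §2.2]. Combine this with Proposition 6.1. The objects $E$ and $N$ become $p\star H$ and $q\star H$.

By duality, $\mathcal C(N,-)\cong\Omega$, and this functor is faithful. So $q\star H$ is a generator, that is, $H\star q\star H=H$. Applying $S$ gives $H\star p\star H=H$. ∎

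**An example without a Frobenius integral.** Let $k$ be a field and $E$ a finite-dimensional algebra. Let $U=E\otimes E^{\mathrm{op}}$, with the flip as antipode. Lemma 2.3, applied in vector spaces, and Theorem A give
$$D(U)=F\otimes F,\qquad F=E\ltimes E^*.$$
For $E=k[x,y]/(x,y)^2$, the extension $E\subset U$ is not Frobenius, because its fibre over the residue field is the non-Frobenius algebra $E$. So this $9$-dimensional Hopf algebroid lies outside [1, Thm. 7.4]. It is the corner of a $36$-dimensional DDA. Theorem A applies equally to the non-Frobenius examples of [4] and [8].

**The Frobenius case.** Suppose $U$ is the vertical Hopf algebroid of a DDA $A$. Give $U\otimes k[x]/(x^2)$ the form $\psi(a+a'x)=\varphi_R(a')$. This is a polarized Frobenius algebra in $\mathcal M^U$, and by (8) its corner is $(U,S)$. Theorem A therefore gives
$$D(U)\cong A\otimes D(k),$$
where $D(k)$ is free of rank $4$ over $k$. So when Szlachányi's double algebra exists, $D(U)$ is that double algebra tensored with a fixed factor.
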